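\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\bS}{\mathbf S}
\newcommand{\W}{\mathbf W}

\title{A short proof of the Walsh $M_2^*$ Carleson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Demeter, Lacey, Tao and Thiele that the Walsh model of the $M_2^*$ Carleson operator is bounded on $L^p$ for $1<p<\infty$. One stopping time lemma, applied twice, replaces both the variational estimates and the metric entropy argument.
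\end{abstract}

\maketitle

\section{Introduction}

All functions below are real valued and defined on $\R_+=[0,\infty)$. A dyadic interval is an interval $[2^im,2^i(m+1))$ with $i,m\in\Z$ and $m\ge0$. For $x,\xi\in\R_+$ with binary expansions $x=\sum x_j2^j$ and $\xi=\sum\xi_j2^j$, terminating whenever possible, put
$$e_\xi(x)=(-1)^{\sum_j x_j\xi_{-1-j}}.$$
The Walsh functions are $e_l1_{[0,1)}$, $l=0,1,2,\dots$. The Walsh--Fourier transform $\widehat f(\xi)=\int fe_\xi$ is unitary on $L^2$ and is its own inverse.

\begin{definition}
A \emph{tile} is a product $Q=I_Q\times\omega_Q$ of dyadic intervals with area one. Its wave packet is $w_Q=|I_Q|^{-1/2}1_{I_Q}e_\xi$, where $\xi$ is the left endpoint of $\omega_Q$.
\end{definition}

\begin{definition}
A \emph{bitile} is a product $P=I_P\times\omega_P$ of dyadic intervals with area two. The left and right halves of $\omega_P$ are $\omega_{P,1}$ and $\omega_{P,2}$, and $P_j$ denotes the tile $I_P\times\omega_{P,j}$.
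\end{definition}

The maximal multiplier norm of a sequence of functions $m_k$ is
$$\|(m_k)_k\|_{M_2^*}=\sup_{\|g\|_2=1}\Big\|\sup_k|(m_k\widehat g)^\vee|\Big\|_2 .$$
To a collection $\bS$ of bitiles we attach the operator
$$\W_{\bS}f(x)=\Big\|\Big(\sum_{P\in\bS:\,|I_P|<2^k}\langle f,w_{P_1}\rangle w_{P_1}(x)1_{\omega_{P,2}}(\theta)\Big)_{k\in\Z}\Big\|_{M_2^*(\theta)}.$$
For given $x,\theta,k$ the sum has finitely many nonzero terms, since $\theta\in\omega_{P,2}$ forces $|I_P|^{-1}\le\theta$. When $\bS$ consists of all bitiles, $\W_\bS$ is the operator $\W^{\max}$ of Demeter, Lacey, Tao and Thiele \cite{DLTT}. We give a new proof of their main theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$. For every collection $\bS$ of bitiles and every $f\in L^p$,
$$\|\W_\bS f\|_p\lesssim_p\|f\|_p,$$
with a constant independent of $\bS$.
\end{theorem}

This result contains the Walsh form of the Carleson--Hunt theorem, due to Billard \cite{Bi} and Sj\"olin \cite{Sj}. Its Fourier counterpart is used in \cite{DLTT2} to extend Bourgain's Return Times Theorem beyond the range of H\"older's inequality. Oberlin \cite{Ob} later obtained versions in which the test function $g$ lies in $L^q$ with $q<2$.

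The proofs in \cite{DLTT} and \cite{Ob} rest on L\'epingle's variational inequality \cite{Le} and on a weighted form of Bourgain's multi-frequency lemma \cite{Bo}. In \cite{DLTT} that lemma is proved for separated frequencies by a metric entropy argument, extended to arbitrary frequencies by an induction, and then applied to two kinds of trees in turn. Our proof has no variational norms, no entropy argument, no separated case and only one kind of tree. It relies on three observations.
\begin{enumerate}
\item Off a small set, $N$ martingales are well approximated by their values at $N^3$ common stopping times, and the Rademacher--Menshov inequality handles that many times at a logarithmic cost. We use this once in $x$ and once in the variable of $g$.
\item The projections in Bourgain's lemma have orthogonal increments even between stopping times, whether or not the frequencies are separated.
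\item Cutting $\widehat g$ according to the nearest frequency moves the weights from the projections onto $g$. The weighted lemma then follows from the unweighted one.
\end{enumerate}

The plan of estimating $\W_\bS f$ pointwise off exceptional sets through a multi-frequency lemma comes from \cite{DLTT}, as does the splitting of a multiplier into its parts near to and far from the frequencies. The selection of maximal tiles and the telescoping bound in Section \ref{trees} follow Thiele \cite{Th}; see also \cite[Sections 3 and 4]{De}, and \cite{FK} for a related selection in the Fourier case. The stopping times of Section \ref{stop} are the usual ones from proofs of jump inequalities, such as that in \cite[Section 2]{DLTT}. Rademacher--Menshov arguments have been applied to multi-frequency problems before, for instance in \cite{DLTT,DOP,KMT}. Apart from Plancherel's theorem, Khintchine's inequality and the dyadic maximal theorem, we quote only Paley's inequality for Haar series and restricted weak type interpolation. Both are stated where they are used.

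It is enough to treat finite collections. Indeed, let finite collections $\bS_j$ increase to $\bS$, and fix $x$, an integer $K$, and a function $g$ whose transform has bounded support. Only finitely many bitiles have $x\in I_P$, $|I_P|<2^K$ and $\omega_{P,2}$ meeting that support. So for large $j$ the multipliers of $\bS_j$ and of $\bS$ with index $k\le K$ act on $g$ in the same way. Such $g$ are dense in $L^2$, and letting $K\to\infty$ gives $\W_\bS f\le\liminf_j\W_{\bS_j}f$. Fatou's lemma completes the reduction.

From now on $\bS$ is finite, and $a<b$ are integers with $2^a<|I_P|\le2^b$ for all $P\in\bS$. A \emph{scale} is an integer in $[a,b]$. No implicit constant depends on $\bS$, $a$ or $b$.

Section \ref{stop} contains the stopping time lemma. In Section \ref{trees} we sort the bitiles into layers and attach martingales to each layer. The multi-frequency lemma is proved in Section \ref{bourgain} and applied to one layer in Section \ref{pointwise}. The layers are summed in Section \ref{last}.

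\section{Stopping time estimates for averages}\label{stop}

Let $\D_k$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^k$, let $\E_k=\E(\cdot|\D_k)$, and let $Mf=\sup_{k\in\Z}\E_k|f|$. Recall that $|\{Mf>\lambda\}|\le\|f\|_1/\lambda$ and $\|Mf\|_2\le2\|f\|_2$. For a collection $\I$ of dyadic intervals with lengths in $(2^a,2^b]$ write
$$\Delta_\I X=\sum_{I\in\I}\langle X,h_I\rangle h_I,$$
where $h_I$ is the $L^2$ normalized Haar function. The collection of all intervals of length $2^k$ gives $\E_{k-1}X-\E_kX$.

Paley's inequality \cite{Pa,Bu} says that changing the signs of Haar coefficients is uniformly bounded on $L^s$ for $1<s<\infty$. By Khintchine's inequality, it follows that for pairwise disjoint collections $\I_i$,
\begin{equation}\label{paley}
\Big\|\Big(\sum_i|\Delta_{\I_i}X|^2\Big)^{1/2}\Big\|_s\lesssim_s\|X\|_s,\qquad 1<s<\infty .
\end{equation}

A \emph{stopping time} is a function $\tau$ from $\R_+$ to the scales such that $\{\tau\ge k\}\in\D_k$ for every $k$. Thus time runs from large scales to small ones. If $\tau'\le\tau$ are stopping times, then $\{\tau'<k\le\tau\}\in\D_k$, so
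$$\E_{\tau'}X-\E_\tau X=\sum_k1_{\{\tau'<k\le\tau\}}(\E_{k-1}X-\E_kX)$$
has the form $\Delta_\I X$. For stopping times $\tau_0\ge\tau_1\ge\cdots$ the collections arising from consecutive pairs are disjoint. Hence
\begin{equation}\label{square}
\Big\|\Big(\sum_i|\E_{\tau_{i+1}}X-\E_{\tau_i}X|^2\Big)^{1/2}\Big\|_s\lesssim_s\|X\|_s,\qquad 1<s<\infty,
\end{equation}
with constant $1$ when $s=2$.

\begin{lemma}[Sampling]\label{sample}
Let $(X^j)_j$ be a finite family in $L^2$, let $\eta>0$, and let $L$ be a positive integer. There are stopping times $b=\tau_0\ge\tau_1\ge\dots\ge\tau_L$ and a set $E$ with
$$|E|\le\frac1{L\eta^2}\sum_j\|X^j\|_2^2$$
such that for each $x\notin E$ and each scale $k$ there is $i<L$ with
$$\max_j|\E_kX^j(x)-\E_{\tau_i}X^j(x)|\le\eta .$$
\end{lemma}

\begin{proof}
Let $\tau_{i+1}(x)$ be the largest scale $k<\tau_i(x)$ for which
$$\max_j|\E_kX^j(x)-\E_{\tau_i}X^j(x)|>\eta.$$
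If there is none, say that the search fails and put $\tau_{i+1}(x)=a$. By induction, whether $\tau_{i+1}(x)\ge k$ depends only on averages over dyadic intervals of length at least $2^k$ containing $x$. So these are stopping times.

Let $E$ be the set where all $L$ searches succeed. On $E$,
$$\sum_j\sum_{i<L}|\E_{\tau_{i+1}}X^j-\E_{\tau_i}X^j|^2\ge L\eta^2,$$
and \eqref{square} with $s=2$ bounds $|E|$. For $x\notin E$, let $i_0<L$ be the first index for which the search starting from $\tau_{i_0}(x)$ fails. The index $i_0$ serves for all scales $k\le\tau_{i_0}(x)$, and each $i<i_0$ serves for $\tau_{i+1}(x)<k\le\tau_i(x)$.
\end{proof}

Let $L=2^n$, and let $u_0,\dots,u_L$ lie in a vector space with a seminorm $\rho$. For $0\le l<n$ put
$$S_l[u_i;\rho]=\Big(\sum_{0\le j<2^{n-l}}\rho\big(u_{(j+1)2^l}-u_{j2^l}\big)^2\Big)^{1/2}.$$
For real numbers with the absolute value we write $S_l[u_i]$.

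\begin{lemma}[Rademacher--Menshov]\label{RM}
We have
$$\max_{i<L}\rho(u_i-u_0)\le\sum_{l<n}S_l[u_i;\rho].$$
\end{lemma}

\begin{proof}
The binary expansion of $i$ splits $[0,i)$ into intervals $[j2^l,(j+1)2^l)$, at most one for each $l<n$. Now use the triangle inequality.
\end{proof}

\section{Layers and trees in the Walsh phase plane}\label{trees}

Write $\Pi_Ug=(1_U\widehat g)^\vee$, and let $\omega_k(\xi)$ be the dyadic interval of length $2^{-k}$ containing $\xi$. The integral of $e_\theta(x)e_\theta(y)$ over $\theta\in\omega_k(\xi)$ equals $2^{-k}e_\xi(x)e_\xi(y)$ if $x$ and $y$ lie in the same dyadic interval of length $2^k$, and vanishes otherwise. Therefore
\begin{equation}\label{proj}
\Pi_{\omega_k(\xi)}g=e_\xi\,\E_k(e_\xi g).
\end{equation}
In particular, for a tile $Q$ we have $\Pi_{\omega_Q}g=\langle g,w_Q\rangle w_Q$ on $I_Q$, and $\Pi_{\omega_Q}w_Q=w_Q$. So disjoint tiles have orthogonal wave packets.

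For tiles or bitiles, $P\le P'$ means that $I_P\subseteq I_{P'}$ and $\omega_{P'}\subseteq\omega_P$. Two tiles that intersect are comparable. Fix $f\in L^2$.

\begin{definition}
For a tile $Q$ and a bitile $P$ let
$$c(Q)=|I_Q|^{-1/2}|\langle f,w_Q\rangle|,\qquad \sigma(P)=\sup\{c(Q):Q\text{ a tile},\ P\le Q\}.$$
For $\delta\in2^{\Z}$, the \emph{layer} $\bS_\delta$ is $\{P\in\bS:\delta<\sigma(P)\le2\delta\}$.
\end{definition}

Note that $c(Q)\le|I_Q|^{-1/2}\|f\|_2$, so $\sigma(P)$ is finite. Also, $P\le P'$ implies $\sigma(P)\ge\sigma(P')$, and
\begin{equation}\label{height}
c(P_1),\,c(P_2)\le\sigma(P)\le\inf_{I_P}Mf .
\end{equation}

Fix $\delta$, and call a tile $Q$ \emph{large} if $c(Q)>\delta$. Large tiles have time intervals of bounded length. For each $P\in\bS_\delta$ choose a large tile $Q\ge P$ with $|I_Q|$ as big as possible. We call the chosen tiles \emph{tops} and denote the set of tops by $\T$. Each top is maximal among all large tiles. The bitiles of $\bS_\delta$ below a top $Q$ form its \emph{tree}, and we fix a frequency $\xi_Q\in\omega_Q$.

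\begin{lemma}\label{tops}
We have $\sum_{Q\in\T}|I_Q|\le\delta^{-2}\|f\|_2^2$. If $P\in\bS_\delta$ intersects a top $Q$, then $I_P\subseteq I_Q$.
\end{lemma}

\begin{proof}
By maximality the tops are pairwise disjoint, so the first claim is Bessel's inequality. If the second fails, then $|I_P|\ge2|I_Q|$ and hence $|\omega_P|\le|\omega_Q|$. Thus $Q\le P\le Q'$ for a large tile $Q'\ne Q$, which contradicts maximality.
\end{proof}

For each scale $k$ put
\begin{equation}\label{mk}
m_k(x,\theta)=\sum_{P\in\bS_\delta:\,|I_P|\le2^k}\langle f,w_{P_1}\rangle w_{P_1}(x)1_{\omega_{P,2}}(\theta).
\end{equation}
Then $m_a=0$, and $\W_{\bS_\delta}f(x)$ is the $M_2^*$ norm of $(m_k(x,\cdot))_{a\le k\le b}$.

\begin{lemma}[Tree estimate]\label{tree}
For each top $Q$ there is a function $Z^Q$ such that $\|Z^Q\|_s\lesssim_s\delta|I_Q|^{1/s}$ for $1<s<\infty$, and
\begin{equation}\label{mart}
m_b(x,\xi_Q)-m_k(x,\xi_Q)=e_{\xi_Q}(x)\,\E_kZ^Q(x)
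\end{equation}
for all $x\in I_Q$ and all scales $k$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_Q$ and $Y=e_\xi f$. For a dyadic interval $I$, let $P(I)$ be the bitile with time interval $I$ whose frequency interval contains $\xi$. Define
\begin{align*}
\I&=\{I\subseteq I_Q:\ P(I)\in\bS_\delta,\ \xi\in\omega_{P(I),2}\},\\
\J&=\{I\subseteq I_Q:\ 2^a<|I|\le2^b,\ \sigma(P(I))\le2\delta\},
\end{align*}
so that $\I\subseteq\J$, and put $Z^Q=\Delta_\I Y$.

If $I\in\I$ has length $2^k$ and $P=P(I)$, then $\omega_{P,1}=\omega_{k-1}(\xi)\setminus\omega_k(\xi)$. By \eqref{proj},
$$\langle f,w_{P_1}\rangle w_{P_1}=1_Ie_\xi(\E_{k-1}Y-\E_kY)=e_\xi\langle Y,h_I\rangle h_I .$$
By Lemma \ref{tops}, no other bitiles contribute to \eqref{mk} when $x\in I_Q$ and $\theta=\xi$. This proves \eqref{mart}.

If $I\in\J$ has length $2^k$, then \eqref{proj} and \eqref{height} give $|\E_kY|\le2\delta$ and $|\E_{k-1}Y|\le4\delta$ on $I$. Since $\sigma(P(I))$ can only decrease as $I$ grows, the intervals of $\J$ containing a given point $x$, if there are any, have consecutive lengths $2^{k'},\dots,2^{k''}$. So the sum $\Delta_\J Y(x)$ telescopes to $\E_{k'-1}Y(x)-\E_{k''}Y(x)$, and
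$$|\Delta_\J Y|\le6\delta1_{I_Q}.$$
As $Z^Q=\Delta_\I\Delta_\J Y$, the $L^s$ bound follows from \eqref{paley}.
\end{proof}

\section{Bourgain's lemma with variable coefficients}\label{bourgain}

Let $N\ge2$ be a power of two, and write $L=N^3=2^n$. Let $\Xi\subset\R_+$ be a nonempty set with at most $N$ elements. For each scale $k$ put
$$\Omega_k=\bigcup_{\xi\in\Xi}\omega_k(\xi),\qquad B_k=\Pi_{\Omega_k},\qquad B^*g=\max_{a\le k\le b}|B_kg| .$$
The sets $\Omega_k$ decrease as $k$ increases.

We partition $\R_+$ into cells $U_\xi$, $\xi\in\Xi$, according to the nearest frequency. Given $\theta$, take the largest scale $k$ with $\theta\in\Omega_k$, and assign $\theta$ to the smallest $\xi\in\Xi\cap\omega_k(\theta)$. If there is no such scale, assign $\theta$ to $\min\Xi$. Then
\begin{equation}\label{cells}
U_\xi\cap\Omega_k=U_\xi\cap\omega_k(\xi)\quad\text{for every scale }k.
\end{equation}
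For $g\in L^2$ the functions $g_\xi=\Pi_{U_\xi}g$ are orthogonal and sum to $g$. By \eqref{cells} and \eqref{proj},
\begin{equation}\label{single}
B_kg_\xi=e_\xi\,\E_k(e_\xi g_\xi).
\end{equation}

We start with the Walsh analogue of the lemma in \cite{Bo}.

\begin{lemma}\label{bour}
For all $g\in L^2$ we have $\|B^*g\|_2\lesssim n^{3/2}\|g\|_2$.
\end{lemma}

\begin{proof}
Let $D_k=B_{k-1}-B_k$. The set $\Omega_{k-1}\setminus\Omega_k$ is a union of dyadic intervals of length $2^{-k}$. So \eqref{proj} gives $1_AD_kg=D_k(1_Ag)$ for $A\in\D_k$, and the transform of this function is supported in $\Omega_{k-1}\setminus\Omega_k$. These sets are pairwise disjoint. Hence, for stopping times $\tau'\le\tau$, the terms of
$$B_{\tau'}g-B_\tau g=\sum_k1_{\{\tau'<k\le\tau\}}D_kg$$
are orthogonal. For any stopping times $\tau_0\ge\tau_1\ge\cdots$ we obtain
\begin{equation}\label{orth}
\sum_i\|B_{\tau_{i+1}}g-B_{\tau_i}g\|_2^2=\sum_k\sum_i\int_{\{\tau_{i+1}<k\le\tau_i\}}|D_kg|^2\le\|g\|_2^2 .
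\end{equation}

Let $\lambda>0$, and apply Lemma \ref{sample} to the functions $e_\xi g_\xi$ with $\eta=\lambda/N$. The exceptional set has measure at most $\lambda^{-2}\|g\|_2^2$. Outside it, \eqref{single} and Lemma \ref{RM} give
$$B^*g\le\lambda+\max_{i<L}|B_{\tau_i}g|\le\lambda+|B_bg|+\sum_{l<n}S_l[B_{\tau_i}g].$$
By \eqref{orth}, each of the last $n+1$ terms has $L^2$ norm at most $\|g\|_2$. Therefore
\begin{equation}\label{weak}
|\{B^*g>2\lambda\}|\lesssim n^2\lambda^{-2}\|g\|_2^2 .
\end{equation}

By \eqref{proj} we also have $B^*g\le NMg$. Split $g$ into the three parts where $|g|\le\lambda/N$, where $\lambda/N<|g|\le N\lambda$, and where $|g|>N\lambda$. The first contributes at most $\lambda$ to $B^*g$. Using \eqref{weak} for the second and the weak $L^1$ bound for $M$ for the third, we find
$$|\{B^*g>4\lambda\}|\lesssim\frac{n^2}{\lambda^2}\int_{\{\lambda/N<|g|\le N\lambda\}}|g|^2+\frac N\lambda\int_{\{|g|>N\lambda\}}|g| .$$
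Integration against $\lambda\,d\lambda$ gives $\|B^*g\|_2^2\lesssim(n^2\log N+1)\|g\|_2^2$.
\end{proof}

We now allow the multipliers to take variable values near $\Xi$.

\begin{proposition}\label{mult}
Let $\gamma>0$, let $k_0=b,k_1,\dots,k_L$ be scales, and let $m_a=0,m_{a+1},\dots,m_b$ be functions on $\R_+$ with the following properties.
\begin{enumerate}
\item[(i)] Each $m_k$ is constant on the dyadic intervals of length $2^{-k}$, and $|m_k-m_{k-1}|\le\gamma1_{\Omega_{k-1}}$ for $k>a$.
\item[(ii)] For each scale $k$ there is $i<L$ such that $|m_k(\xi)-m_{k_i}(\xi)|\le\gamma/N$ for all $\xi\in\Xi$.
\item[(iii)] $S_l[m_{k_i}(\xi)]\le\gamma$ for all $l<n$ and $\xi\in\Xi$.
\end{enumerate}
Then $\|(m_k)_k\|_{M_2^*}\lesssim n^{5/2}\gamma$.
\end{proposition}

\begin{proof}
We first bound $m_b$. By (ii), (iii) and Lemma \ref{RM}, we have $|m_k(\xi)-m_b(\xi)|\le(n+1)\gamma$ for $\xi\in\Xi$ and every scale $k$. Since $m_a=0$, this gives $|m_k(\xi)|\le2(n+1)\gamma$. Now suppose $m_b(\theta)\ne0$, and take the largest $k$ with $m_k(\theta)\ne m_{k-1}(\theta)$. By (i), $\theta\in\omega_{k-1}(\xi)$ for some $\xi\in\Xi$, and $|m_b(\theta)|\le\gamma+|m_{k-1}(\xi)|$. Hence $\|m_b\|_\infty\lesssim n\gamma$.

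Let $\|g\|_2=1$, and put
$$H=(m_b\widehat g)^\vee,\qquad G_i=\sum_{\xi\in\Xi}m_{k_i}(\xi)g_\xi .$$
Both $H$ and $G_0$ have $L^2$ norm $\lesssim n\gamma$. By (i) and \eqref{cells}, $m_k$ equals $m_b$ outside $\Omega_k$ and equals $m_k(\xi)$ on $U_\xi\cap\Omega_k$. That is,
$$(m_k\widehat g)^\vee=H-B_kH+\sum_{\xi\in\Xi}m_k(\xi)B_kg_\xi .$$
By (ii) and \eqref{single}, the last sum differs from some $B_kG_i$, $i<L$, by at most $\frac\gamma N\sum_\xi Mg_\xi$. At each point $y$, apply Lemma \ref{RM} with the seminorm $\rho_y(G)=B^*G(y)$. We get
$$\max_k|(m_k\widehat g)^\vee|\le|H|+B^*H+B^*G_0+\frac\gamma N\sum_{\xi\in\Xi}Mg_\xi+\sum_{l<n}S_l[G_i;\rho_y]$$
at $y$. By Lemma \ref{bour} and the maximal theorem, the first four terms have $L^2$ norm $\lesssim n^{5/2}\gamma$. For each $l<n$, Lemma \ref{bour}, the orthogonality of the $g_\xi$, and (iii) give
\begin{align*}
\int S_l[G_i;\rho_y]^2\,dy&\lesssim n^3\sum_j\|G_{(j+1)2^l}-G_{j2^l}\|_2^2\\
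&=n^3\sum_{\xi\in\Xi}S_l[m_{k_i}(\xi)]^2\|g_\xi\|_2^2\le n^3\gamma^2 .
\end{align*}
Taking square roots and summing over $l$ finishes the proof.
\end{proof}

\section{Pointwise estimates for one layer}\label{pointwise}

We return to the function $f\in L^2$ and the layer $\bS_\delta$ of Section \ref{trees}. Put $\Sigma=\delta^{-2}\|f\|_2^2$, so that $\sum_{Q\in\T}|I_Q|\le\Sigma$ by Lemma \ref{tops}.

\begin{theorem}\label{layer}
Let $1<s<\infty$, and let $N\ge2$ be a power of two. Outside a set of measure $\lesssim_s\Sigma/N$ we have
$$\W_{\bS_\delta}f\lesssim_s\delta N^{3/s}.$$
\end{theorem}

\begin{proof}
Let $L=N^3=2^n$ and $\gamma=2\delta N^{2/s}$. Apply Lemma \ref{sample} to the functions $Z^Q$, $Q\in\T$, with $\eta=\delta/N$. This gives stopping times $\tau_i$ and an exceptional set $E^{(1)}$. Define also
$$E^{(2)}=\Big\{\sum_{Q\in\T}1_{I_Q}>N\Big\},\qquad E^{(3)}=\bigcup_{Q\in\T}\bigcup_{l<n}\big\{S_l[\E_{\tau_i}Z^Q]>\gamma\big\}.$$
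By Lemma \ref{tree}, Chebyshev's inequality and \eqref{square},
$$|E^{(1)}|\lesssim\frac{\delta^2\Sigma}{L\eta^2}=\frac\Sigma N,\qquad |E^{(2)}|\le\frac\Sigma N,\qquad |E^{(3)}|\lesssim_s\frac{n\delta^s\Sigma}{\gamma^s}\lesssim\frac\Sigma N .$$

Fix $x$ outside these three sets, and let $\Xi=\{\xi_Q:Q\in\T,\ x\in I_Q\}$. This set has at most $N$ elements. Every $P\in\bS_\delta$ lies below a top, so $x\in I_P$ implies that $\omega_P$ meets $\Xi$. In particular, $\W_{\bS_\delta}f(x)=0$ if $\Xi$ is empty.

Otherwise we apply Proposition \ref{mult} to the multipliers $m_k(x,\cdot)$ of \eqref{mk}, with $k_i=\tau_i(x)$. The intervals $\omega_{P,2}$ occurring in $m_k$ have length at least $2^{-k}$. The bitiles contributing to $m_k(x,\cdot)-m_{k-1}(x,\cdot)$ have disjoint frequency intervals of length $2^{-(k-1)}$, each of which meets $\Xi$, and they satisfy $c(P_1)\le2\delta\le\gamma$. This verifies (i). In view of \eqref{mart}, property (ii) holds because $x\notin E^{(1)}$, and (iii) holds because $x\notin E^{(3)}$. Therefore
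$$\W_{\bS_\delta}f(x)\lesssim n^{5/2}\gamma\lesssim_s\delta N^{3/s}.\qedhere$$
\end{proof}

\begin{corollary}\label{Lq}
For $2<q<\infty$ we have $\|\W_{\bS_\delta}f\|_q^q\lesssim_q\delta^{q-2}\|f\|_2^2$.
\end{corollary}

\begin{proof}
The function $(\W_{\bS_\delta}f)^q$ vanishes outside $\bigcup_{Q\in\T}I_Q$, a set of measure at most $\Sigma$. By Theorem \ref{layer} with $s=6q$, it exceeds $C_q\delta^qN^{1/2}$ only on a set of measure $\lesssim_q\Sigma/N$. Summing over $N=2,4,8,\dots$ shows that its integral is $\lesssim_q\delta^q\Sigma$.
\end{proof}

\section{The main argument}\label{last}

We now prove Theorem \ref{main}. Given $p$, choose $\max(p,p')<q<\infty$, where primes denote dual exponents. Then $q>2$ and $q'<p<q$.

Let $f\in L^2$ and $\lambda>0$. By \eqref{height}, bitiles with $\sigma(P)=0$ contribute nothing, and at a point where $Mf\le\lambda$ only the layers with $\delta<\lambda$ contribute. The triangle inequality and Corollary \ref{Lq} give
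\begin{equation}\label{key}
\int_{\{Mf\le\lambda\}}(\W_\bS f)^q\le\Big(\sum_{\delta<\lambda}\|\W_{\bS_\delta}f\|_q\Big)^q\lesssim_q\lambda^{q-2}\|f\|_2^2 .
\end{equation}

Take $f=1_F$, where $F$ has finite measure. Since $M1_F\le1$, the choice $\lambda=1$ yields $\|\W_\bS1_F\|_q^q\lesssim_q|F|$. For $t>0$, the choice $\lambda=t^{q'}$ makes $t^q=\lambda^{q-1}$, and so
$$|\{\W_\bS1_F>t\}|\lesssim_q|\{M1_F>\lambda\}|+t^{-q}\lambda^{q-2}|F|\le2t^{-q'}|F| .$$

We finish with the interpolation theorem of Stein and Weiss \cite{SW}; see also \cite[Theorem 1.4.19]{Gr}. It states that if $1<r_0<p<r_1<\infty$, and a sublinear operator $T$ satisfies $|\{|T1_F|>t\}|\le At^{-r}|F|$ for $r=r_0,r_1$, all $t>0$ and all sets $F$ of finite measure, then $\|Tf\|_p\le C(A,r_0,r_1,p)\|f\|_p$ for all simple functions $f\in L^p$. Applied with $r_0=q'$ and $r_1=q$, it gives
$$\|\W_\bS f\|_p\lesssim_p\|f\|_p$$
for simple $f$. Finally, $\W_\bS$ is continuous on $L^p$, because it is sublinear and dominated by the finite sum $\sum_{P\in\bS}|\langle f,w_{P_1}\rangle w_{P_1}|$. The estimate therefore holds for all $f\in L^p$. \qed

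\begin{thebibliography}{99}

\bibitem{Bi} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. 28 (1966/67), 363--388.

\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. 69 (1989), 5--45.

\bibitem{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem{De} C. Demeter, \emph{A guide to Carleson's theorem}, arXiv:1210.0886.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{The Walsh model for $M_2^*$ Carleson}, Rev. Mat. Iberoam. 24 (2008), 721--744.

\bibitem{DLTT2} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{Breaking the duality in the return times theorem}, Duke Math. J. 143 (2008), 281--355.

\bibitem{DOP} Y. Do, R. Oberlin and E. A. Palsson, \emph{Variational bounds for a dyadic model of the bilinear Hilbert transform}, Illinois J. Math. 57 (2013), 105--119.

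\bibitem{FK} A. Fragkos and B. Krause, \emph{A real-variable proof of the weak-type Carleson theorem}, arXiv:2612.43917.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem{KMT} B. Krause, M. Mirek and B. Trojan, \emph{Two-parameter version of Bourgain's inequality: rational frequencies}, arXiv:1504.04132.

\bibitem{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{Ob} R. Oberlin, \emph{Bounds on the Walsh model for $M^{q,*}$ Carleson and related operators}, Rev. Mat. Iberoam. 29 (2013), 829--857.

\bibitem{Pa} R. E. A. C. Paley, \emph{A remarkable series of orthogonal functions (I)}, Proc. London Math. Soc. (2) 34 (1932), 241--264.

\bibitem{Sj} P. Sj\"olin, \emph{An inequality of Paley and convergence a.e. of Walsh--Fourier series}, Ark. Mat. 7 (1969), 551--570.

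\bibitem{SW} E. M. Stein and G. Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. 8 (1959), 263--284.

\bibitem{Th} C. Thiele, \emph{The quartile operator and pointwise convergence of Walsh series}, Trans. Amer. Math. Soc. 352 (2000), 5745--5766.

\end{thebibliography}

\end{document}
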